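\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathbb G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}

\begin{document}
\title{Minimax Rates and Uniform Bands for State-Dependent\\ Local Projections in Wide Panels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
David, Giacomini, Jiao and Wang (2026) estimate a state-dependent impulse response from a panel of $N$ units and $T$ dates by a pooled regression on $J$ splines. When aggregate errors are strong, their theory of uniform inference needs $NJ=o(T)$. We show that the same estimator attains the minimax sup-norm rate, which we determine for every strength of aggregate dependence. We prove that their feasible band has asymptotically exact coverage whenever $N/J$ lies between $1/T$ and $T$, up to logarithms. This range is sharp: above it, coverage can be arbitrarily close to zero in a Gaussian linear model. Under a smooth factor structure, a two-pass estimator removes the upper limit. This gives exact bands for every polynomial relation between $N$ and $T$, with width that is optimal up to logarithms at each state.
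\end{abstract}

\section{Introduction}

State-dependent local projections (LPs) are usually estimated on panels with many more units than dates. The errors in these panels contain aggregate components, if only because shocks that arrive between dates $t$ and $t+h$ reach every unit. The existing theory of uniform inference on the response function does not allow these two features to occur together.

That theory is due to David, Giacomini, Jiao and Wang (2026), henceforth DGJW. Let the response $g$ have H\"older smoothness $\kappa$, and let $\chi$, of order between $1$ and $N$, measure aggregate dependence in the regression score. Their Theorem~2 bounds the sup-norm error of the pooled sieve estimator by
\begin{equation}\label{eq:old}
O_p\Bigl(J^{1-\kappa}+J\sqrt{\chi/(NT)}\Bigr)
\end{equation}
and establishes the coverage of a studentized band. Its growth conditions imply $J=o(\min\{N,T\})$, $NT=o(J^{2\kappa-1})$ and $J\chi=o(T)$. They therefore force $\kappa>3/2$, and they force $NJ=o(T)$ when $\chi\asymp N$. Coverage also rests on an assumption, (U-Feasible), that the covariance estimator is accurate relative to the variance at every state.

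We make three contributions.

First, we find the optimal rate. We replace \eqref{eq:old} by
\[
O_p\Bigl(J^{-\kappa}+\sqrt{\min\{J\chi,\,J+N\}\log J/(NT)}\Bigr)
\]
and prove a minimax lower bound that matches it, logarithms included, for all $\chi\in[1,N]$ and all $\kappa>0$. If $\kappa=2$ and $\chi=N\ge T$, the best rate available from \eqref{eq:old} is $T^{-1/4}$, while the minimax rate is $\sqrt{\log T/T}$.

Second, we find the range in which the DGJW band works. It is governed by $N/J$, the number of units per spline cell. Up to logarithms, the band is exact whenever $1/T\ll N/J\ll T$, at any strength of aggregate dependence and without (U-Feasible). Below this range there are more coefficients than observations. Above it, the coverage can be arbitrarily small.

Third, we give a band for the remaining range. It smooths the cross-section date by date and then runs one time-series LP per state. Its coverage is exact even when the aggregate loading vanishes at some states and not at others.

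\begin{table}[t]
\centering\small
\caption{Conditions for exact uniform coverage when $\chi\asymp N$, ignoring logarithms}
\medskip
\begin{tabular}{lccc}
\toprule
 & Pooled, DGJW & Pooled, Theorem \ref{thm:band} & Two-pass, Theorem \ref{thm:two}\\
\midrule
Cross-section & $J\ll N\ll T/J$ & $J/T\ll N\ll JT$ (sharp) & $J\ll N$\\
Undersmoothing & $NT\ll J^{2\kappa-1}$ & $NT\ll J^{2\kappa+1}$ & $NT\ll J^{2\kappa+1}$\\
Covariance consistency & assumed & proved & proved\\
\bottomrule
\end{tabular}
\label{tab}
\end{table}

Table~\ref{tab} compares the conditions. Our main results assume exponential tails. Proposition~\ref{prop} shows that the method also strengthens DGJW's Theorem~2, for spline sieves, under their own moment conditions.

Two other papers study closely related panels. Almuzara and Sancibri\'an (2026) obtain inference on finitely many LP coefficients that is uniform over the relative size of macro and micro errors. Ablay, Xu and Wang (2026) derive the integrated rate $T^{-1/2}+(NT)^{-\kappa/(2\kappa+1)}$ for a series LP with two-way fixed effects, and study inference on contrasts between fixed states. Our object is the whole function in the sup norm, with a variance whose order changes across states.

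Several tools come from earlier work. The use of banded Gram matrices for sharp sup-norm bounds follows Huang (2003), Chen and Christensen (2015), and Cattaneo, Farrell and Feng (2020). Transitions between parametric and nonparametric rates are known for the mean of functional data (Cai and Yuan, 2011; Berger, Hermann and Holzmann, 2023). Cai and Hu (2024) construct spline bands across that transition for functional time series, assuming that the common component has long-run variance bounded away from zero. Our counterexample and our two-pass band concern the case where it is not. The two-pass idea is that of Fama and MacBeth (1973), and it is close to the synthetic time series of Almuzara and Sancibri\'an. Our Gaussian approximation combines blocking, as in Zhang and Wu (2017) and DGJW, with results of Chernozhukov, Chetverikov and Kato (2014, 2015, 2017).

Section~\ref{sec:toy} explains the threshold in an example. Section~\ref{sec:model} sets out the model, Section~\ref{sec:est} gives the procedures and results, and Section~\ref{sec:end} concludes. All proofs are in the Appendix.

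\section{A Simple Framework: Why the Cell Size Matters}\label{sec:toy}

Let the state be a fixed characteristic $z_i=i/N$, and consider
\begin{equation}\label{eq:toy}
Y_{it}=z_iX_t+\varepsilon_{it},
\end{equation}
where all $X_t$ and $\varepsilon_{it}$ are independent standard normal. The researcher estimates the response at horizon one, which is zero. She includes $d$ aggregate controls $W_{t-1}$. These are stationary Gaussian AR(1) series with mean zero, variance one and autocorrelation $\rho\in(0,1)$, independent of each other and of $(X,\varepsilon)$.

Write bars for time averages and $\wt\varepsilon_t(z)$ for the cross-sectional spline fit of $\varepsilon_{it}$. The pooled estimator satisfies
\begin{equation}\label{eq:three}
\overline{X_t^2}\;\wh g(z)=
\underbrace{z\,\overline{X_tX_{t+1}}}_{z/\sqrt T}
+\underbrace{\overline{X_t\wt\varepsilon_{t+1}(z)}}_{\sqrt{J/(NT)}}
-\underbrace{\overline{X_tW_{t-1}}^{\top}\wh\gamma}_{1/T}.
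\end{equation}
The first two terms are asymptotically normal. The third arises because one control coefficient $\wh\gamma$ is shared by all states, so it carries aggregate noise from exposed states to unexposed ones. At $z=0$ it dominates once $N/J\gg T$. It behaves like an inner product of correlated Gaussian vectors, and studentizing does not make it normal. Estimating the control coefficients separately at each state closes this channel.

\section{Identification and Sampling}\label{sec:model}

Fix the horizon $h$. We observe $(Y_{i,t+h},X_t,Z_{i,t-1},W_{i,t-1})$ for $i\le N$ and $t\le T$, where $Z_{i,t-1}\in[0,1]$ and $W_{i,t-1}\in\mathbb R^d$ with $d$ fixed. All variables are adapted to a filtration $(\cF_t)$. We maintain DGJW's identifying restrictions. Their condition on potential outcomes gives $g$ its causal meaning and plays no further role here.

\begin{assumption}[Identification]\label{as:id}
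$\E[X_t\mid\cF_{t-1}]=0$ and $\E[Y_{i,t+h}\mid\cF_{t-1},X_t]=g(Z_{i,t-1})X_t+r_{i,t-1}$, where $r_{i,t-1}$ is $\cF_{t-1}$-measurable. The H\"older norm of $g$ of order $\kappa>0$ is at most $C$.
\end{assumption}

Write $Y_{i,t+h}=g(Z_{i,t-1})X_t+W_{i,t-1}^\top\gamma+u_{i,t+h}$, with $\gamma$ defined by $\sum_i\E[W_{i,t-1}u_{i,t+h}]=0$. Then $\E[X_tu_{i,t+h}\mid\cF_{t-1}]=0$.

Let $B=(B_1,\dots,B_J)^\top$ be the B-splines of fixed order $k\ge\max\{2,\kappa\}$ on deterministic quasi-uniform knots, normalized so that $\sum_jB_j=1$. With $B_{it}=B(Z_{i,t-1})$, define
\[
G_t=\frac JN\sum_iB_{it}B_{it}^\top,\quad A_t=X_t^2G_t,\quad
H_t=\frac{JX_t}N\sum_iB_{it}W_{i,t-1}^\top,\quad V_t=\frac1N\sum_iW_{i,t-1}W_{i,t-1}^\top,
\]
\[
D_t=\begin{pmatrix}A_t&H_t\\ J^{-1}H_t^\top&V_t\end{pmatrix},\quad
s_t=\frac1N\sum_i\begin{pmatrix}JX_tB_{it}\\ W_{i,t-1}\end{pmatrix}u_{i,t+h},\quad
\zeta_t(z)=(B(z)^\top,0)\,(\E D_t)^{-1}s_t .
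\]
Since $\E H_t=0$, the influence function $\zeta_t(z)$ involves only the first $J$ coordinates of $s_t$. Let $v^2(z)$ be its long-run variance. Put $U_{it}=(u_{i,t+h},W_{i,t-1}^\top)^\top$, and write $\|\cdot\|_p$ and $\|\cdot\|_{\psi_1}$ for the $L^p$ and sub-exponential norms.

\begin{assumption}[Sampling]\label{as:s}\leavevmode
\begin{enumerate}[label=(\roman*),nosep]
\item The aggregate innovations $\xi_t$ and idiosyncratic innovations $\varepsilon_{it}$ are mutually independent and identically distributed over $t$. Let $\cA=\sigma(\xi_t:t\in\mathbb Z)$. The shock $X_t$ is a time-invariant function of $(\xi_s)_{s\le t}$. The vector $(Z_{i,t-1},U_{it})$ is a time-invariant, possibly unit-specific, function of $(\xi_s,\varepsilon_{is})_{s\le t+h}$. Redrawing all innovations dated before $t-j$ changes these variables by at most $Ce^{-cj}$ in $L^1$.
\item $\|X_t\|_{\psi_1}+\|U_{it}\|_{\psi_1}\le C$ and $\E[X_t^2u_{i,t+h}^2\mid Z_{i,t-1}]\le C$.
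\item $\lambda_{\max}(\E[G_t\mid\cA])\le C$, $\lambda_{\min}(\E A_t)\ge c$ and $\lambda_{\min}(\E V_t)\ge c$.
\item $\operatorname{Var}(u_{i,t+h}\mid\cA,Z_{i,t-1})\ge c$, and $v^2(z)\ge c\,\E\zeta_t(z)^2$ for all $z$.
\end{enumerate}
\end{assumption}

The state may respond to past shocks. The aggregate error $\E[u_{i,t+h}\mid\cA,Z_{i,t-1}]$ may be rough in the state and may vanish on any set. The last condition prevents autocovariances from cancelling the variance. It is automatic at $h=0$, and DGJW's standardized moment condition implies it.

To measure aggregate dependence, let $S_t=N^{-1/2}\sum_i(\sqrt JX_tB_{it}^\top,W_{i,t-1}^\top)^\top u_{i,t+h}$ be the score in DGJW's normalization. Let $\chi\in[1,\infty]$ satisfy
\begin{equation}\label{eq:chi}
\bigl\|\E[a^\top S_t\mid\cA]\bigr\|_p\le Cp^2\sqrt\chi\qquad\text{for all $p\ge2$ and all unit vectors $a$.}
\end{equation}
This is the light-tailed counterpart of their eigenvalue bound. Taking $\chi=\infty$ imposes nothing.

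\section{Estimation and Inference}\label{sec:est}

\subsection{Sieve Estimators}

The \emph{pooled} estimator of DGJW is $\wh g(z)=B(z)^\top\wh b$, where $(\wh b,\wh\gamma)$ comes from the OLS regression of $Y_{i,t+h}$ on $(X_tB_{it},W_{i,t-1})$. Its estimated influence function is $\wh\zeta_t(z)=(B(z)^\top,0)\bar D^{-1}\wh s_t$, where $\bar D$ is the time average of $D_t$ and $\wh s_t$ is $s_t$ evaluated at the residuals.

\paragraph{Algorithm 1 (Two-pass estimator).}
\begin{enumerate}[nosep]
\item At each date, form the weights $\omega_{it}(z)=(J/N)B(z)^\top G_t^{-1}B_{it}$ and the spline fits $\wt Y_t(z)=\sum_i\omega_{it}(z)Y_{i,t+h}$ and $\wt W_t(z)=\sum_i\omega_{it}(z)W_{i,t-1}$.
\item At each state, regress $\wt Y_t(z)$ on $(X_t,\wt W_t(z))$ over time. Let $\wh g(z)$ be the coefficient on $X_t$ and $\wh e_t(z)$ the residual.
\item Set $\wh\zeta_t(z)=X_t^\perp(z)\wh e_t(z)/\overline{X^\perp_t(z)^2}$, where $X_t^\perp(z)$ is the residual from regressing $X_t$ on $\wt W_t(z)$.
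\end{enumerate}

\subsection{Inference}

For $x,y\in\mathbb R^T$, define the Bartlett form and its seminorm by
\[
\langle x,y\rangle_L=\frac1T\sum_{t,s}\Bigl(1-\frac{|t-s|}{L+1}\Bigr)_+x_ty_s,\qquad \|x\|_L^2=\langle x,x\rangle_L .
\]
For either estimator, put $\wh\sigma(z)=\|\wh\zeta(z)\|_L/\sqrt T$. Let $\G^*$ be a centered linear Gaussian process on $\mathbb R^T$ with covariance $\langle\cdot,\cdot\rangle_L$, independent of the data. Let $\wh c$ be the conditional $(1-\alpha)$ quantile of $\sup_z|\G^*(\wh\zeta(z))|/\|\wh\zeta(z)\|_L$. The band is
\[
\mathcal C(z)=[\wh g(z)\pm\wh c\,\wh\sigma(z)].
\]
For the pooled estimator this is DGJW's band. We call a band \emph{exact} if $\P\{g(z)\in\mathcal C(z)\text{ for all }z\in[0,1]\}\to1-\alpha$.

\subsection{Asymptotic Properties}

Let $n=NT$ and $\ell=\log n$. Throughout, $T\to\infty$, $N\ge1$ may be bounded or growing, and
\begin{equation}\label{eq:stand}
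T\ge\ell^{40},\qquad \ell^6\le L\le T\ell^{-22}.
\end{equation}
This allows any polynomial relation between $N$ and $T$, and it allows DGJW's bandwidth $L\asymp T^{2/9}$. We have not optimized the powers of $\ell$. The data-generating process may change with $T$, subject to fixed constants $c$ and $C$, so the results are uniform over it. For inference we undersmooth:
\begin{equation}\label{eq:under}
n\,\ell\,J^{-2\kappa-1}\to0 .
\end{equation}

\begin{theorem}[Minimax sup-norm rate]\label{thm:rate}\leavevmode
\begin{enumerate}[label=\upshape(\alph*)]
\item Under Assumptions \ref{as:id}--\ref{as:s} and \eqref{eq:chi}, if $J/N\le T\ell^{-35}$, the pooled estimator satisfies
\[
\|\wh g-g\|_\infty=O_p\Bigl(J^{-\kappa}+\sqrt{\min\{J\chi,\,J+N\}\log J/n}\Bigr).
\]
\item Let $1\le\chi\le N$. Let $\mathcal P$ be the class of processes satisfying Assumptions \ref{as:id}--\ref{as:s} and \eqref{eq:chi} for equispaced knots and every $J$, with $c$ small enough and $C$ large enough. Put $R(x)=(\log x/x)^{\kappa/(2\kappa+1)}$ and
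\[
r=\max\Bigl\{R(NT),\ \min\bigl[R(NT/\chi),\ \sqrt{\log T/T}\,\bigr]\Bigr\}.
\]
With $J\asymp r^{-1/\kappa}$, we have $\|\wh g-g\|_\infty=O_p(r)$ uniformly over $\mathcal P$. For some $c_1>0$,
\[
\liminf_{T\to\infty}\ \inf_{\check g}\ \sup_{\mathcal P}\ \P\{\|\check g-g\|_\infty\ge c_1r\}\ge\tfrac12 ,
\]
where the infimum is over all estimators.
\end{enumerate}
\end{theorem}

Thus $NT/\chi$ acts as the effective sample size only until the resulting error reaches $\sqrt{\log T/T}$. Stronger aggregate dependence costs nothing further.

\begin{theorem}[Validity of the pooled band]\label{thm:band}
Under Assumptions \ref{as:id}--\ref{as:s} and \eqref{eq:under}, the pooled band is exact if
\begin{equation}\label{eq:range}
N/J+J/N\le T\ell^{-35}.
\end{equation}
Moreover, $\sup_z|\sqrt T\,\wh\sigma(z)/v(z)-1|\to_p0$.
\end{theorem}

\begin{proposition}[Polynomial moments]\label{prop}
Replace Assumption \ref{as:s} by DGJW's Assumption A.1 for the basis $\sqrt JB$, with $q_0>4$ as in their Theorem 2. Let $\chi$ be their $\chi_{h,J,N}$, and suppose $N\le T^C$. Then the pooled estimator satisfies $\|\wh g-g\|_\infty=O_p(J^{-\kappa}+\sqrt{J\chi\log J/n})$. Its band is exact if \eqref{eq:under} holds and $\chi J^{1/4}\ell^{10}=o(T)$. These restrictions on $(N,T,J,\chi)$ all follow from their condition \textup{(U-Growth)}. Their conditions \textup{(U-Norm)}, \textup{(U-FD)} and \textup{(U-Feasible)} are not needed.
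\end{proposition}

The upper limit on $N/J$ in \eqref{eq:range} cannot be raised by more than logarithms.

\begin{theorem}[Failure beyond the threshold]\label{thm:fail}
In the model of Section \ref{sec:toy}, let $d\ge1$ and $N/J\ge T\ell^6$. Assumptions \ref{as:id}--\ref{as:s} hold, and the pooled estimator satisfies
\[
\frac{\wh g(0)-g(0)}{\wh\sigma(0)}\Rightarrow
\mathsf T_d=\frac{-\eta_1^\top\eta_2}{(|\eta_1|^2+|\eta_2|^2+2\rho\,\eta_1^\top\eta_2)^{1/2}},
\]
where $\eta_1,\eta_2$ are jointly normal, each $\mathcal N(0,I_d)$, with cross-covariance $\rho I_d$. Furthermore,
\[
\limsup_{T\to\infty}\P\{g(z)\in\mathcal C(z)\text{ for all }z\}\le\P\bigl\{|\mathsf T_d|\le\sqrt{2\log(1/\alpha)}\bigr\},
\]
and the right side tends to zero as $d\to\infty$.
\end{theorem}

There is no approximation bias in this example. The responsible term is related to the $1/T$ bias of LPs (Herbst and Johannsen, 2024), and the limit has the form of a Wald statistic at a singular hypothesis (Drton and Xiao, 2016).

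We now turn to the two-pass estimator. Let $I_t$ indicate that the eigenvalues of $G_t$ lie in $[c/2,2C]$, and put $\wt U_t(z)=I_t\sum_i\omega_{it}(z)U_{it}$. The indicator serves only to make moments finite. Let $e_t(z)$ be the residual from the population projection of the first coordinate of $\wt U_t(z)$ on the others. A control is \emph{aggregate} if it is $\cA$-measurable and common to all units. The other coordinates of $U_{it}$ are \emph{unit-level}.

\begin{assumption}[Smooth factor structure]\label{as:f}\leavevmode
\begin{enumerate}[label=(\roman*),nosep]
\item $\lambda_{\min}(\E[G_t\mid\cA])\ge c$.
\item $\E[U_{it}\mid\cA,Z_{i,t-1}]=\Lambda_t(Z_{i,t-1})$ for a stationary $\cA$-measurable random function $\Lambda_t$ whose aggregate coordinates are constant in $z$. Its H\"older norm of order $\kappa$ has $\psi_1$-norm at most $C$, and $\|a^\top\Lambda_t(z)\|_{\psi_1}\le C\|a^\top\Lambda_t(z)\|_2$ for all $a$ and $z$.
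\item Given $(\cA,Z_{i,t-1})$, the unit-level part of $U_{it}-\Lambda_t(Z_{i,t-1})$ has covariance at least $cI$ and $\psi_1$-norm at most $C$.
\item The long-run variance of $X_te_t(z)$ is at least $c\,\E e_t(z)^2$ for all $z$.
\end{enumerate}
\end{assumption}

Part (ii) holds if $\Lambda_t(z)=\Lambda(z)F_t$, with smooth loadings and a fixed sub-exponential factor vector. The loadings may vanish anywhere. The model of Theorem~\ref{thm:fail} satisfies Assumption~\ref{as:f}. Let $\lambda(z)$ be the $L^2$ norm of the first coordinate of $\Lambda_t(z)$, which is the size of the aggregate error at state $z$.

\begin{theorem}[Validity of the two-pass band]\label{thm:two}
Under Assumptions \ref{as:id}--\ref{as:f} and \eqref{eq:under}, the two-pass band is exact whenever $N/J\ge\ell^2$. Moreover, $\wh\sigma(z)=O_p(\lambda(z)/\sqrt T+\sqrt{J/n})$ uniformly in $z$.
\end{theorem}

The two ranges overlap. Define the \emph{combined procedure} to use the two-pass estimator if $N/J\ge\ell^2$ and the pooled estimator otherwise.

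\begin{corollary}[All panel shapes]\label{cor}
Suppose Assumptions \ref{as:id}--\ref{as:f} hold for each $J$ used below, and put
\[
w(z)=\lambda(z)/\sqrt T+(NT)^{-\kappa/(2\kappa+1)}.
\]
\begin{enumerate}[label=\upshape(\alph*),nosep]
\item With $J\asymp(n\ell^2)^{1/(2\kappa+1)}$, the combined band is exact for every $N$ allowed by \eqref{eq:stand}. Its width is $O_p(\ell^3w(z))$ uniformly in $z$.
\item Let $J$ range over the numbers $k2^j\le n\ell^{-36}$, $j\ge0$. At each $z$, find the smallest $J$ for which the intervals $[\wh g_{J'}(z)\pm\ell\,\wh\sigma_{J'}(z)]$, $J'\ge J$, of the combined procedure have a common point. Let $\check g(z)$ be such a point. This estimator does not use $\kappa$, and $|\check g(z)-g(z)|=O_p(\ell^3w(z))$ uniformly in $z$.
\end{enumerate}
\end{corollary}

The rule in (b) is that of Goldenshluger and Nemirovski (1997).

\begin{remark}[Optimality at each state]
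Take the Gaussian model in the proof of Theorem~\ref{thm:rate}(b), but with one factor and a known smooth loading $\Lambda(z)$. The two shifts used there show that $g=0$ is within Kullback--Leibler divergence $O(c_0^2)$ of both $c_0\Lambda/\sqrt T$ and a bump at $z$ of height $c_0n^{-\kappa/(2\kappa+1)}$ and width $n^{-1/(2\kappa+1)}$. By the two-point argument, no estimator has worst-case error of smaller order than $w(z)$ at $z$.
\end{remark}

\begin{remark}[Grids and pointwise intervals]
The coverage proofs are unchanged if $[0,1]$ is replaced by any deterministic set of states. They therefore cover numerical grids and pointwise intervals.
\end{remark}

\section{Conclusion}\label{sec:end}

The pooled sieve LP is minimax optimal in the sup norm, and its band is reliable until the number of units per cell reaches the number of dates. Beyond that point, pooling can pass enough aggregate noise between states to destroy coverage. Smoothing each cross-section first restores it. We have not treated estimated fixed effects, data-dependent knots, or bands that adapt to unknown smoothness, and a logarithmic gap remains between Theorems \ref{thm:band} and \ref{thm:fail}.

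\appendix
\section{Appendix: Proofs}

Constants may change from line to line. Put
\[
m=\lceil\ell^2\rceil,\qquad \tau=\ell^{-11},\qquad M=\tau\sqrt T,
\]
so that $m\le L\le M^2$. A sequence is \emph{negligible} if it is $O(n^{-K})$ for every $K$. For matrices, $\|\cdot\|_\infty$ is the largest absolute row sum.

Let $Q_sx=(L+1)^{-1/2}\sum_{t\in[s-L,s]\cap[1,T]}x_t$. Counting windows gives $\langle x,y\rangle_L=T^{-1}\sum_{s=1}^{T+L}Q_sx\,Q_sy$. Hence $\|x\|_L^2\le(L+1)\overline{x_t^2}$, and $\|x\|_L\le\|y\|_L$ whenever $|x_t|\le y_t$ for all $t$.

We use the following published results.
\begin{enumerate}[label=(F\arabic*)]
\item A function with H\"older norm one of order $\kappa\le k$ is within $CJ^{-\kappa}$ of a spline in the sup norm, and $J\int BB^\top$ has eigenvalues in $[c,C]$ (de Boor, 2001). A symmetric matrix of bounded bandwidth with eigenvalues in $[c,C]$ has an inverse with bounded $\|\cdot\|_\infty$ norm (Demko, Moss and Smith, 1984).
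\item Take $K$ i.i.d.\ centered vectors in $\mathbb R^p$ whose coordinates are bounded by $b\ge1$ and have variances in $[1/2,2]$. Their normalized sum and its Gaussian counterpart give every rectangle probabilities that differ by at most $C\{b^2\log^7(pK)/K\}^{1/6}$ (Chernozhukov et al., 2017, Proposition 2.1).
\item Take two centered Gaussian vectors in $\mathbb R^p$, one with unit variances, whose covariances differ entrywise by at most $\Delta$. The Kolmogorov distance between their sup norms is at most $C\Delta^{1/3}\{1\vee\log(2p/\Delta)\}^{2/3}$ (Chernozhukov et al., 2015, Theorem 2).
\item A separable, bounded, centered Gaussian process $\G$ with unit variances satisfies $\sup_x\P\{|\sup|\G|-x|\le\delta\}\le4\delta(1+\E\sup|\G|)$ (Chernozhukov et al., 2014, Corollary 2.1).
\end{enumerate}

Call a subset of a vector space \emph{thin} if it lies in a union of $n^{O(1)}$ subspaces of bounded dimension. Suppose a linear centered Gaussian process has standard deviation at most $\sigma$ on a thin set. Within each subspace it is bounded on that set by $\sigma$ times the length of a standard normal vector of bounded dimension. Therefore
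\begin{equation}\label{eq:gmax}
\E\sup|\G|\le C\sigma\sqrt\ell .
\end{equation}

\subsection{Three lemmas}

A \emph{series} $x_t$ is a time-invariant function of the innovations dated $t+h$ or earlier. Its short version $x_t^\circ$ keeps the innovations of the $m$ most recent dates and replaces the rest by fresh copies. These copies are drawn independently for each $t$ and shared by all series. Short versions have the same date-$t$ law as the originals, and are independent across sets of dates that are $m$ apart.

A series is a \emph{score} if it is $\cF_{t+h}$-measurable and $\E[x_t\mid\cF_{t-1}]=0$. Two scores are uncorrelated at lags beyond $h$, so their long-run covariance is $\Sigma(x,x')=\sum_{|l|\le h}\E x_tx'_{t+l}$. Define
\[
\mathbb S(x)=\sqrt T(\bar x-\E x_t),\qquad [x]=|\mathbb S(x)|+\|x-\E x_t\|_L .
\]
Note that $\|x-\bar x\|_L\le[x]$. For vectors and matrices, $[\cdot]$ is the maximum over entries.

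A family $\cX$ of series is \emph{regular} if:
\begin{enumerate}[label=(R\arabic*),nosep]
\item it is thin in $L^2$, $\sup_\cX\|x_t\|_2\le C$, and $\sup_\cX\|x_t-x_t^\circ\|_2$ is negligible;
\item the envelope $x_t^+=\max|x_t|$ of any subfamily of size $n^{O(1)}$ satisfies the Lindeberg condition $\E[(x_t^+)^2\mathbf 1\{x_t^+>M\}]=o(\tau^2)$.
\end{enumerate}
Condition (R2) holds if $\sup_\cX\|x_t\|_m=o(M)$. Indeed, the expectation is then at most $n^{O(1)}M^2(\sup_\cX\|x_t\|_m/M)^m$, which is negligible.

\begin{lemma}[Regular families]\label{lem:reg}
Let $\cX$ be regular.
\begin{enumerate}[label=\upshape(\alph*),nosep]
\item $\sup_\cX[x]=O_p(\ell^2)$.
\item If $\cX$ consists of $p=n^{O(1)}$ scores, then $\max_\cX|\mathbb S(x)|=O_p(\sqrt{\log2p})$.
\item Suppose $\cX$ consists of scores with $\Sigma(x,x)=1$, and let $\G$ be centered Gaussian with covariance $\Sigma$. Then $\sup_{x,x'}|\langle x,x'\rangle_L-\Sigma(x,x')|=O_p(\ell^{-6})$. The law of $\sup_\cX|\mathbb S|$ and the conditional law of $\sup_\cX|\G^*|$ are within Kolmogorov distance $o(1)$ and $o_p(1)$, respectively, of the law of $\sup_\cX|\G|$.
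\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1: Reduction to finitely many bounded $m$-dependent series.}
Choose an $L^2$-orthonormal basis of each subspace in (R1). Members of $\cX$ have bounded coordinates. For each fixed $K$ there is therefore a subfamily $\cX_0$ of size $p=n^{O(1)}$ such that each $x$ is within $n^{-K}$ in $L^2$ of some $\pi x\in\cX_0$ in the same subspace. The sum of squares of all basis elements over $t\le T$ has mean $n^{O(1)}$, whatever $K$ is. By the Cauchy--Schwarz and Markov inequalities, we can fix $K\ge3$ so that $\sup_x\max_t|x_t-(\pi x)_t|\le n^{-3}$ with probability tending to one. In part (b), take $\cX_0=\cX$.

For $x\in\cX_0$, set $x_t^\circ$ to zero when the envelope of the short versions exceeds $M$, subtract the mean, and call the result $y_t$. Attach to each $x\in\cX$ the series $y$ built from $\pi x$. By (R2), some date is truncated with probability at most $T\,o(\tau^2)/M^2=o(1)$, and truncation moves means by $o(\tau^2)/M=o(\tau/\sqrt T)$. So, uniformly in $x$,
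\[
|y_t|\le2M,\qquad \|x_t-\E x_t-y_t\|_2=o(\tau),\qquad \max_t|x_t-\E x_t-y_t|\le\tau/\sqrt T,
\]
the last with probability tending to one. On that event, $|\mathbb S(x)-\mathbb S(y)|\le\tau$ and $\|x-\E x_t-y\|_L\le\tau$. For scores it also follows that, for every $b\ge1$,
\begin{equation}\label{eq:cov}
\frac1b\operatorname{Cov}\Bigl(\sum_{t\le b}y_t,\sum_{t\le b}y_t'\Bigr)=\Sigma(x,x')+O(m\tau+1/b).
\end{equation}

\step{Step 2: Sums and Bartlett forms.}
Consider centered variables $y_t$ bounded by $b_0$, with variances at most $\sigma_0^2$, that are independent within each residue class modulo $m_0\le n$. Bernstein's inequality in each class shows that, for any index set $I$ and any fixed $K'$,
\begin{equation}\label{eq:bern}
\Bigl|\sum_{t\in I}y_t\Bigr|\le C_{K'}\bigl(\sigma_0\sqrt{m_0|I|\ell}+m_0b_0\ell\bigr)
\end{equation}
outside an event of probability $n^{-K'}$. We take union bounds over polynomially many such events.

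With $m_0=m$ and $b_0=2M$, this gives $|\mathbb S(y)|\le C\ell^{3/2}$ and $|Q_sy|\le \bar Q:=C\ell^3M/\sqrt L$ for all $y$ and $s$. Clip each $Q_sy$ at $\pm\bar Q$. With probability tending to one this changes nothing. For $K'$ large, it changes the means of products by $O(1/n)$. The products $Q_sy\,Q_sy'$ are now bounded by $\bar Q^2$, have second moments at most $Cm\bar Q^2$, and are independent within classes modulo $2L$. A second application of \eqref{eq:bern} gives
\[
\max_{y,y'}|\langle y,y'\rangle_L-\E\langle y,y'\rangle_L|
=O_p\Bigl(\bar Q\sqrt{mL\ell/T}+L\bar Q^2\ell/T\Bigr)=O_p(\ell^{9/2}\tau+\ell^7\tau^2)=O_p(\ell^{-6}).
\]
Finally,
\[
\E\langle y,y'\rangle_L=\sum_{|l|<m}\Bigl(1-\frac{|l|}{L+1}\Bigr)\Bigl(1-\frac{|l|}T\Bigr)\E y_ty'_{t+l}.
\]
This is $O(m)$ in general, and equals $\Sigma(x,x')+O(m\tau+1/L)$ for scores. Part (a) and the first claim in (c) follow.

\step{Step 3: Part (b).}
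Cut the sample into blocks of length $m$. The odd blocks are independent, and so are the even ones. Each block sum is bounded by $2mM$ and has variance $O(m)$ by \eqref{eq:cov}. Bernstein's inequality and a union bound give $\max|\mathbb S(y)|=O_p(\sqrt{\log2p}+m\tau\log2p)$, and the second term is $o(1)$.

\step{Step 4: Gaussian approximation.}
By (F4) and \eqref{eq:gmax}, errors of size $o_p(\ell^{-1/2})$ do not affect approximation of the law of $\sup|\G|$ in Kolmogorov distance. By Step 1 and \eqref{eq:gmax}, we may therefore replace $\cX$ by $\cX_0$ in all three suprema. The claim about $\G^*$ then follows from (F3) with $\Delta=O_p(\ell^{-6})$.

For $\mathbb S$, alternate big blocks of length $b=m\lceil\ell^5\rceil$ with gaps of length $m$. There are $K_b=\lfloor T/(b+m)\rfloor$ big blocks. The other $O(T\ell^{-5})$ dates contribute $O_p(1/\ell)$ to $\max|\mathbb S(y)|$, by \eqref{eq:bern}. The big-block sums divided by $\sqrt b$ are i.i.d., bounded by $2\sqrt bM$, and have variances $1+o(1)$. The error in (F2) is at most $C(b^2\tau^2\ell^7)^{1/6}=O(\ell^{-1/6})$. After rescaling by $\sqrt{K_bb/T}$, the approximating Gaussian vector has covariance $\Sigma+O(\ell^{-5})$ by \eqref{eq:cov}. Now apply (F3).
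\end{proof}

\begin{lemma}[Coverage]\label{lem:cover}
Let $\{x(z)\}$ be as in Lemma \ref{lem:reg}(c), let $v(z)>0$, and suppose $\{\wh\zeta(z)\}$ is thin in $\mathbb R^T$. If
\[
\sup_z\Bigl|\frac{\sqrt T\{\wh g(z)-g(z)\}}{v(z)}-\mathbb S(x(z))\Bigr|=o_p(\ell^{-1/2}),\qquad
\sup_z\Bigl\|\frac{\wh\zeta(z)}{v(z)}-x(z)+\bar x(z)\Bigr\|_L=o_p(\ell^{-1}),
\]
then the band is exact and $\sup_z|\sqrt T\wh\sigma(z)/v(z)-1|=o_p(1/\ell)$. Both $\wh c$ and $\sup_z|\wh g(z)-g(z)|/\wh\sigma(z)$ are $O_p(\sqrt\ell)$.
\end{lemma}

\begin{proof}
The constant series $\bar x(z)$ has seminorm $O_p(\tau\ell^2)$ uniformly, so it can be dropped. Since $\|x(z)\|_L=1+O_p(\ell^{-6})$, the claim about $\wh\sigma$ follows. Also $\sup|\mathbb S|=O_p(\sqrt\ell)$, by Lemma \ref{lem:reg}(c) and \eqref{eq:gmax}. The studentized supremum is therefore $\sup|\mathbb S|+o_p(\ell^{-1/2})$.

The vectors $\wh\zeta(z)/\|\wh\zeta(z)\|_L-x(z)$ form a thin set and have seminorm $o_p(1/\ell)$. By \eqref{eq:gmax}, the simulated supremum differs from $\sup_z|\G^*(x(z))|$ by a variable with conditional mean absolute value $o_p(\ell^{-1/2})$. By Lemma \ref{lem:reg}(c) and (F4), both suprema are close in Kolmogorov distance to $\sup|\G|$, whose law is continuous. So for some $\delta_T\to0$, with probability tending to one, $\wh c$ lies between its quantiles of orders $1-\alpha\pm\delta_T$. The remaining claims follow.
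\end{proof}

The next lemma is deterministic. It also applies to a single time-series regression, by taking $N=J=1$ and $B\equiv1$.

\begin{lemma}[Linearization]\label{lem:lin}
Suppose $Y_{i,t+h}=X_t(B_{it}^\top b+\delta_{it})+W_{i,t-1}^\top\gamma+u_{i,t+h}$ with $|\delta_{it}|\le\beta$. Suppose $\E s_t=0$ and that $D=\E D_t$ satisfies $\|D\|_\infty+\|D^{-1}\|_\infty\le C$. Put $\nu=[A]+[H]+[V]$ and $\mu=[s]$. If $\nu/\sqrt T$ is below a small constant, then for all $z$,
\begin{align*}
|B(z)^\top(\wh b-b)-\bar\zeta(z)|&\le C(\beta+\nu\mu/T),\\
\|\wh\zeta(z)-\zeta(z)+\bar\zeta(z)\|_L&\le C\{\beta(\nu+\sqrt L)+\nu\mu/\sqrt T\}.
\end{align*}
\end{lemma}

\begin{proof}
The matrix $A_t$ is banded, and the lower left block of $D_t$ carries the factor $1/J$. So the brackets of the entries in any row of $D_t$ sum to at most $C\nu$. It follows that $\|\bar D-D\|_\infty$ and $\|\bar D^{-1}-D^{-1}\|_\infty$ are at most $C\nu/\sqrt T$.

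Let $\varrho_t$ be $s_t$ with $X_t\delta_{it}$ in place of $u_{i,t+h}$. Its $j$th spline coordinate is at most $\beta\sum_lA_{t,jl}$ in absolute value. Its control coordinates are at most $\beta(X_t^2+\operatorname{tr}V_t)$, where $X_t^2=J^{-1}\sum_{j,l}A_{t,jl}$. Each bound is $\beta$ times a nonnegative series with bounded mean and bracket at most $C\nu$. Hence $|\bar\varrho_j|\le C\beta$ and $\|\varrho_j-\bar\varrho_j\|_L\le C\beta(\nu+\sqrt L)$ for every coordinate $j$.

The coefficient error is $\vartheta=\bar D^{-1}(\bar s+\bar\varrho)$. The row vector $P=(B(z)^\top,0)$ has absolute sum one. This gives the first inequality, and also $\max_j|\vartheta_j|\le C(\beta+\mu/\sqrt T)$. Since $\wh s_t=s_t+\varrho_t-D_t\vartheta$ has time average zero,
\[
\wh\zeta_t(z)-\zeta_t(z)+\bar\zeta(z)=P(\bar D^{-1}-D^{-1})(s_t-\bar s)+P\bar D^{-1}(\varrho_t-\bar\varrho)-P\bar D^{-1}(D_t-\bar D)\vartheta .
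\]
The three terms have seminorms at most $C\nu\mu/\sqrt T$, $C\beta(\nu+\sqrt L)$ and $C\nu(\beta+\mu/\sqrt T)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rate}}

\step{Step 1: Design moments.}
Let $f_{tj}=(J/N)\sum_iB_j(Z_{i,t-1})$ and $\Xi_t=|X_t|\vee\max_i|U_{it}|$. Given $\cA$, $f_{tj}$ is a sum of independent terms in $[0,J/N]$. Its conditional mean is a row sum of $\E[G_t\mid\cA]$, and so is bounded. Hence $\E f_{tj}^2\le C(1+J/N)$, and Bernstein's inequality gives $\|f_{tj}\|_p\le C(1+pJ/N)$. Also $\|\Xi_t\|_p\le C(p+\ell)$, and $\P(\Xi_t>\ell^2)$ is negligible.

Each entry $x_t$ of $A_t$, $H_t$, $V_t$ or $s_t$ is bounded by $\Xi_t^2(1+f_{tj})$ for some $j$. Therefore
\begin{equation}\label{eq:mom}
\|x_t\|_2\le C\ell^4\sqrt{1+J/N},\qquad \|x_t\|_m\le C\ell^6(1+J/N).
\end{equation}
By Assumption \ref{as:s}(i)--(ii) and interpolation, $X_t$, $Z_{i,t-1}$ and $U_{it}$ differ negligibly from their short versions in every fixed $L^p$. The B-splines are $CJ$-Lipschitz. So the same holds for each entry, and for linear combinations of entries with polynomially bounded coefficients.

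Since $\ell^6\sqrt{1+J/N}=o(M)$, the entries of $A_t,H_t,V_t$ divided by $\ell^4\sqrt{1+J/N}$ are regular. Lemma \ref{lem:reg}(a) gives $\nu=O_p(\ell^6\sqrt{1+J/N})$.

\step{Step 2: Score moments.}
Put $\bar v^2=\min\{J\chi,J+N\}/N$. We claim that each coordinate of $s_t$ satisfies
\begin{equation}\label{eq:score}
\|s_{tj}\|_2\le C\bar v,\qquad \|s_{tj}\|_m\le C\bar v\,\ell^6\sqrt{1+J/N}.
\end{equation}
Split $s_{tj}$ into its mean given $\cA$ and a remainder. By conditional independence and Assumption \ref{as:s}(ii), the remainder has variance at most $CJ/N$. By symmetrization and Khintchine's inequality given $\cA$, its $L^m$ norm is at most
\[
C\sqrt{mJ/N}\,\max_l\bigl\|\Xi_t^2(1+f_{tl})^{1/2}\bigr\|_m\le C\ell^6\sqrt{J/N}\sqrt{1+J/N}.
\]
By \eqref{eq:chi}, the conditional mean has $L^p$ norm at most $Cp^2\sqrt{J\chi/N}$. This proves \eqref{eq:score} when $\bar v^2=J\chi/N$.

When $\bar v^2=1+J/N$, the $L^m$ bound is \eqref{eq:mom}. For $j\le J$, the Cauchy--Schwarz inequality gives
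\[
\E[s_{tj}\mid\cA]^2\le\E[f_{tj}\mid\cA]\;\frac JN\sum_i\E[B_j(Z_{i,t-1})X_t^2u_{i,t+h}^2\mid\cA],
\]
and the right side has bounded mean. The control coordinates have bounded second moments. This proves the claim.

\step{Step 3: Upper bounds.}
By \eqref{eq:score}, the coordinates of $s_t/\bar v$ are regular, and the first $J$ are scores. Lemma \ref{lem:reg} gives $\mu=O_p(\ell^2\bar v)$ and $\max_{j\le J}|\bar s_j|=O_p(\bar v\sqrt{\log J/T})$. By (F1), Lemma \ref{lem:lin} applies with $\beta=CJ^{-\kappa}$. As $\nu\mu/T=o_p(\bar v/\sqrt T)$, part (a) follows.

Now take $J\asymp r^{-1/\kappa}$. Then $J\le Cn^{1/(2\kappa+1)}$, so part (a) applies. The functions $r^{-2-1/\kappa}\log(1/r)$ and $r^{-2}\log(1/r)$ decrease in $r$. So $r\ge R(x)$ implies $J\log J/x\le Cr^2$, and $r\ge\sqrt{\log T/T}$ implies $\log J/T\le Cr^2$. Either $r\ge R(n/\chi)$, or $r$ is at least both $R(n)$ and $\sqrt{\log T/T}$. In both cases the bound in (a) is $O_p(r)$.

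\step{Step 4: Lower bound.}
Let $K=\lceil r^{-1/\kappa}\rceil$ and $\theta^2=\min\{1,K\chi/N\}$. Let $\varphi$ be smooth, supported in $(0,1)$, with $\|\varphi\|_\infty=1$, and put $\varphi_j(z)=\varphi(Kz-j+1)$. Take Rademacher shocks, uniform states, and standard normal $F_{jt}$, $\varepsilon_{it}$ and controls, all independent. Set
\[
Y_{i,t+h}=g(Z_{i,t-1})X_t+\theta\sum_{j\le K}\varphi_j(Z_{i,t-1})F_{j,t+h}+\varepsilon_{i,t+h}.
\]
Assumptions \ref{as:id}--\ref{as:s} hold by (F1) and independence over time. For a unit vector $a$, we have $\E[a^\top S_t\mid\cA]=\sqrt N\theta X_t\sum_jF_{j,t+h}\int f\varphi_j$, where $f$ is a spline with $\int f^2\le C$. The bumps have disjoint supports, so this is Gaussian with variance at most $CN\theta^2/K\le C\chi$. Thus \eqref{eq:chi} holds.

Consider $g_0=0$ and $g_j=c_0r\varphi_j$. For small $c_0$ these lie in the H\"older ball, and they are $c_0r$ apart. The law under $g_j$ arises from the law under $g_0$ by shifting $\varepsilon_{i,t+h}$ by $g_j(Z_{i,t-1})X_t$. It also arises by shifting $F_{j,t+h}$ by $c_0rX_t/\theta$. By data processing, the Kullback--Leibler divergence is at most
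\[
\tfrac12c_0^2r^2\min\{n/K,\ T/\theta^2\}.
\]
If $r=R(n)$, then $r^2n/K\le\log n\le C\log K$. Otherwise $r$ is the minimum of $R(n/\chi)$ and $\sqrt{\log T/T}$, and
\[
r^2T/\theta^2=\max\{r^2T,\ r^2n/(K\chi)\}\le\max\{\log T,\log(n/\chi)\}\le C\log K .
\]
For small $c_0$ all divergences are thus at most $(\log K)/10$. By Fano's inequality, every test between the $K+1$ laws has worst-case error probability at least $9/10-o(1)$. Take $c_1=c_0/2$.\qed

\subsection{Proofs of Theorem \ref{thm:band} and Proposition \ref{prop}}

\begin{proof}[Proof of Theorem \ref{thm:band}]
Condition on $\cA$ and all date-$(t-1)$ states. Assumption \ref{as:s}(iv) then gives
\[
v^2(z)\ge c\,\E\zeta_t(z)^2\ge c\,(J/N)B(z)^\top(\E A_t)^{-1}B(z)\ge cJ/N,
\]
because $|B(z)|^2\ge1/k$. Let $x_t(z)=\zeta_t(z)/v(z)$. On each knot interval, $\zeta_t(z)$ and $\wh\zeta_t(z)$ are linear combinations of $k$ fixed series, so both families are thin. The rest of (R1) follows from the display and Step 1 above. By \eqref{eq:range},
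\[
(1+J/N)/v(z)\le C\bigl(\sqrt{N/J}+\sqrt{J/N}\bigr)\le C\sqrt T\ell^{-35/2}.
\]
With \eqref{eq:mom} and $\|D^{-1}\|_\infty\le C$, this gives $\sup_z\|x_t(z)\|_m=o(M)$. So $\{x(z)\}$ is a regular family of scores with unit long-run variances.

Use the bounds on $\nu$ and $\mu$ above with $\chi=\infty$. Uniformly in $z$, we get $\nu\mu/(\sqrt Tv(z))=O_p(\ell^{-9})$ and $(\nu+\sqrt L)/\sqrt T=O_p(\tau)$. By \eqref{eq:under}, $\sqrt TJ^{-\kappa}/v(z)=o(\ell^{-1/2})$. Lemma \ref{lem:lin} now verifies both conditions of Lemma \ref{lem:cover}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Let $S_t^b$ be the first $J$ coordinates of $S_t$, with long-run covariance $\Omega$. We use these parts of DGJW's Assumption A.1.
\begin{itemize}[nosep]
\item Units are independent given $\cA$, our Assumption \ref{as:s}(iii) holds, and $J=o(\min\{N,T\})$.
\item For some $q\ge2q_0>8$, both $\E[|X_t|^q\mid\cF_{t-1}]$ and $\|W_{it}\|_q$ are bounded.
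\item The functional dependence coefficients of $X,Z,W$ in $L^q$ decay geometrically. So do those of $S_t^b$ in $L^{q_0}$, with a polynomial prefactor.
\item The eigenvalues of $\Omega$ lie in $[c,\chi]$, and $\|a^\top\Omega^{-1/2}S^b_t\|_{q_0}\le C$ for unit vectors $a$.
\item The autocovariances of the control coordinates of $S_t$ have absolute sum $O(\chi)$.
\end{itemize}
As before, $f_{tj}$ has bounded moments of each fixed order. Hence $\|A_{t,jl}\|_{q_0}\le C$. H\"older's inequality gives
\[
|H_{t,jl}|\le|X_t|\,f_{tj}^{1-1/q}\Bigl(\frac JN\sum_i|W_{i,t-1}|^q\Bigr)^{1/q},
\]
so $\|H_{t,jl}\|_{q_0}\le CJ^{1/8}$. Put $\bar v^2=J\chi/N$. Each $s_{tj}/\bar v$ with $j\le J$, and each $\zeta_t(z)/v(z)$, has the form $a^\top\Omega^{-1/2}S_t^b$ with $|a|\le1$. On a knot interval, $a$ stays in a $k$-dimensional subspace. Also $v^2(z)\ge cJ/N$.

Consider these series together with the entries of $A_t/J^{1/8}$ and $H_t/J^{1/8}$. Their envelope has $q_0$th moment $O(J)$. The expectation in (R2) is then $O(JM^{2-q_0})$, which is $o(\tau^2)$ because $J\le T$, $q_0>4$ and $\ell\asymp\log T$. The distance $\|x_t-x_t^\circ\|_2$ is at most twice the sum of the dependence coefficients from lag $m$ on, so (R1) holds. The family is therefore regular.

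The entries of $V_t$ have boundedly summable autocovariances. For any series, $\E([x]^2)$ is at most a constant times the absolute sum of its autocovariances. Together with Lemma \ref{lem:reg}(a), this gives $\nu=O_p(\ell^2J^{1/8})$ and $\mu=O_p(\ell^2\bar v)$. The rate follows as in Step 3 above. Coverage follows as in Theorem \ref{thm:band}, since
\[
\nu\mu/(\sqrt Tv(z))=O_p\bigl(\ell^4\sqrt{\chi J^{1/4}/T}\bigr)=o_p(1/\ell).
\]
Finally, (U-Growth) implies $J\chi=o(T)$ and $n=o(J^{2\kappa-1})$. The latter gives $N\le T^C$, $\ell=O(\log J)$ and \eqref{eq:under}. Then $\chi J^{1/4}\ell^{10}/T=o(\ell^{10}J^{-3/4})\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fail}}

Here $g=0$, $\gamma=0$ and $u_{i,t+1}=z_iX_{t+1}+\varepsilon_{i,t+1}$. The matrix $G_t=G$ differs from $J\int BB^\top$ by $O(J/N)$. The spline fit reproduces linear functions, so $\zeta_t(z)=X_t\{zX_{t+1}+\wt\varepsilon_{t+1}(z)\}$, which is serially uncorrelated. Assumptions \ref{as:id}--\ref{as:f} follow, with $\Lambda_t(z)=(zX_{t+1},W_{t-1}^\top)^\top$ and $X_te_t(z)=\zeta_t(z)$.

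\step{Step 1: Exact formulas.}
Put $q=\overline{X_t^2}$, $\wh\eta_1=\sqrt T\,\overline{X_tW_{t-1}}$ and $\wh\eta_2=\sqrt T\,\overline{X_{t+1}W_{t-1}}$. Let $\iota_t$ be the control block of $\bar D^{-1}\wh s_t$. We have $\bar A=qG$ and $\bar H=G\mathbf 1\wh\eta_1^\top/\sqrt T$. Multiply the spline rows of the identity $\bar D(\bar D^{-1}\wh s_t)=\wh s_t$ by $B(z)^\top G^{-1}$:
\[
q\,\wh\zeta_t(z)+T^{-1/2}\wh\eta_1^\top\iota_t=X_t\{zX_{t+1}+\wt\varepsilon_{t+1}(z)-X_t\wh g(z)-W_{t-1}^\top\wh\gamma\}.
\]
The left side has time average zero, which gives \eqref{eq:three}. Substituting \eqref{eq:three} back yields $q\,\wh\zeta(z)=z\phi_1+\phi_2+\phi_3(z)$, where
\begin{align*}
\phi_{1t}&=X_tX_{t+1}-X_t^2\,\overline{X_tX_{t+1}}/q,\\
\phi_{2t}&=T^{-1/2}X_t^2\,\wh\eta_1^\top\wh\gamma/q-X_tW_{t-1}^\top\wh\gamma-T^{-1/2}\wh\eta_1^\top\iota_t,\\
\phi_{3t}(z)&=X_t\wt\varepsilon_{t+1}(z)-X_t^2\,\overline{X_t\wt\varepsilon_{t+1}(z)}/q .
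\end{align*}
Now multiply the spline rows by $J^{-1}\mathbf 1^\top$ instead, and keep the control rows. This shows that $\wh\gamma$ and $\iota_t$ are the control coefficient and its estimated influence function in the time-series regression of $N^{-1}\sum_iY_{i,t+1}$ on $(X_t,W_{t-1})$.

\step{Step 2: Limits.}
In that regression the outcome is $(\frac12+o(1))X_{t+1}$ plus white noise of variance $1/N$. The Gram matrix tends to the identity, and the coefficients are $O_p(T^{-1/2})$. Replacing residuals by errors therefore changes the seminorm of each regression score by $O_p(\sqrt{L/T})$. So $\sqrt T\wh\gamma=\wh\eta_2/2+o_p(1)$, and $\iota_t$ equals $X_{t+1}W_{t-1}/2$ up to $o_p(1)$ in seminorm. Hence, again up to $o_p(1)$ in seminorm,
\[
\phi_{1t}=X_tX_{t+1},\qquad \sqrt T\phi_{2t}=-\tfrac12\bigl(\wh\eta_2^\top X_tW_{t-1}+\wh\eta_1^\top X_{t+1}W_{t-1}\bigr).
\]
The scores $X_tX_{t+1}$, $X_tW_{t-1}$ and $X_{t+1}W_{t-1}$ are regular and have identity long-run variances. Their only nonzero long-run cross-covariance is $\rho I_d$, between the last two. The martingale central limit theorem for $X_t(W_{t-1},W_{t-2})$ gives $(\wh\eta_1,\wh\eta_2)\Rightarrow(\eta_1,\eta_2)$. Put $\wh\Delta^2=|\wh\eta_1|^2+|\wh\eta_2|^2+2\rho\,\wh\eta_1^\top\wh\eta_2$, which is bounded away from zero in probability. Lemma \ref{lem:reg}(c) gives
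\begin{equation}\label{eq:phi}
\|\phi_1\|_L\to_p1,\qquad \sqrt T\langle\phi_1,\phi_2\rangle_L\to_p0,\qquad \sqrt T\|\phi_2\|_L=\wh\Delta/2+o_p(1).
\end{equation}
The family $\{\sqrt{N/J}\,X_t\wt\varepsilon_{t+1}(z)\}$ is regular. By Lemma \ref{lem:reg}(a) and $N/J\ge T\ell^6$, both $T|\overline{X_t\wt\varepsilon_{t+1}(0)}|$ and $\sqrt T\sup_z\|\phi_3(z)\|_L$ are $O_p(1/\ell)$. Thus $T\wh g(0)=-\wh\eta_1^\top\wh\eta_2/2+o_p(1)$ and $T\wh\sigma(0)=\wh\Delta/2+o_p(1)$. This proves convergence to $\mathsf T_d$.

\step{Step 3: The critical value.}
By \eqref{eq:phi}, $\sqrt T\inf_z\|z\phi_1+\phi_2\|_L=\wh\Delta/2+o_p(1)$. By \eqref{eq:gmax}, $\sqrt T\sup_z|\G^*(\phi_3(z))|=O_p(\ell^{-1/2})$. The simulated supremum therefore equals
\[
\sup_z\frac{|\G^*(z\phi_1+\phi_2)|}{\|z\phi_1+\phi_2\|_L}+o_p(1).
\]
The first term is at most the length of a standard normal vector in $\mathbb R^2$. So $\wh c\le\sqrt{2\log(1/\alpha)}+o_p(1)$, and the coverage bound follows by looking at $z=0$. Finally, $|\mathsf T_d|/\sqrt d\to_p\rho/\sqrt{2+2\rho^2}$ as $d\to\infty$, by the law of large numbers.\qed

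\subsection{Proofs of Theorem \ref{thm:two} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{thm:two}]
\textbf{Step 1: The weights.}
Apply Bernstein's inequality, given $\cA$, to each entry of the banded matrix $G_t$. This gives $\P(I_t=0)\le CJe^{-cN/J}$, which is negligible. When $I_t=1$, the weights reproduce splines, and (F1) gives
\[
\sum_i|\omega_{it}(z)|\le C,\qquad \sum_i\omega_{it}(z)^2=(J/N)B(z)^\top G_t^{-1}B(z)\asymp J/N .
\]
So they reproduce a function of H\"older norm one up to an error $CJ^{-\kappa}$. The weights and $I_t$ are $\cF_{t-1}$-measurable. Hence the coordinates of $X_t\wt U_t(z)$ are scores.

\step{Step 2: Equivalence of norms.}
Fix a vector $a$ with unit-level part $a_1$, and put $x_t=a^\top\wt U_t(z)$. Aggregate controls are reproduced exactly. Thus $x_t-I_ta^\top\Lambda_t(z)$ is the sum of a smoothing error and a weighted sum of conditionally independent centered variables, both involving only $a_1$. By Assumption \ref{as:f}(ii)--(iii), Bernstein's inequality and \eqref{eq:under},
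\[
\|x_t-I_ta^\top\Lambda_t(z)\|_{\psi_1}\le C|a_1|\bigl(J^{-\kappa}+\sqrt{J/N}\bigr)\le C|a_1|\sqrt{J/N}.
\]
The conditional variance of the weighted sum gives $\|x_t\|_2\ge c|a_1|\sqrt{J/N}$. By Assumption \ref{as:f}(ii) and the Cauchy--Schwarz inequality, $\|a^\top\Lambda_t(z)\|_2\le2\|I_ta^\top\Lambda_t(z)\|_2$. These three bounds imply $\|a^\top\Lambda_t(z)\|_2\le C\|x_t\|_2$, and then
\begin{equation}\label{eq:equiv}
\|x_t\|_{\psi_1}\le C\|x_t\|_2,\qquad |a|\le C\sqrt{N/J}\,\|x_t\|_2 .
\end{equation}
For the second inequality, note that $\lambda_{\min}(\E V_t)\ge c$ bounds the aggregate part of $a$ by $C(\|a^\top\Lambda_t(z)\|_2+|a_1|)$. The residual $e_t(z)$ has coefficient one on the first coordinate of $\wt U_t(z)$, and its norm is at most that of this coordinate. So
\begin{equation}\label{eq:e}
c\sqrt{J/N}\le\|e_t(z)\|_2\le C\bigl(\lambda(z)+\sqrt{J/N}\bigr).
\end{equation}

\step{Step 3: One regression per state.}
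Divide the outcome by $\|e_t(z)\|_2$. Transform the control coordinates of $\wt U_t(z)$ so that their second moment matrix is the identity. The first operation rescales $\wh g(z)$ and $\wh\zeta(z)$ by the same factor, and the second leaves them unchanged.

Consider all pairwise products, at the same $z$, of $X_t$, the transformed controls and $e_t(z)/\|e_t(z)\|_2$. By \eqref{eq:equiv}, they have bounded $L^2$ norms and $L^m$ norms $O(\ell^4)$. On each knot interval they lie in a space of bounded dimension. They differ negligibly from their short versions, because $I_tG_t^{-1}$ does and the coefficient vectors in \eqref{eq:equiv} are polynomially bounded. They therefore form a regular family.

On the event that every $I_t$ equals one, apply Lemma \ref{lem:lin} to each of these time-series regressions. Here $D=\operatorname{diag}(\E X_t^2,I_d)$, and $\E X_t^2=J^{-1}\mathbf 1^\top(\E A_t)\mathbf 1\ge c$. Uniformly in $z$, Lemma \ref{lem:reg}(a) gives $\nu+\mu=O_p(\ell^2)$. By \eqref{eq:under} and \eqref{eq:e}, we may take
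\[
\beta=CJ^{-\kappa}/\|e_t(z)\|_2=o\bigl((T\ell)^{-1/2}\bigr).
\]
Now let $\zeta_t(z)=X_te_t(z)/\E X_t^2$, with long-run variance $v^2(z)$. By \eqref{eq:equiv} and Assumption \ref{as:f}(iv), $v(z)\asymp\|e_t(z)\|_2$, so $\{\zeta(z)/v(z)\}$ is a regular family of scores. Each $\wh\zeta(z)$ is a linear combination of the products above, so these vectors form a thin set. Lemma \ref{lem:lin} verifies both conditions of Lemma \ref{lem:cover}. The bound on $\wh\sigma(z)$ follows from \eqref{eq:e}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) This $J$ satisfies \eqref{eq:under} and $J/N\le T\ell^{-36}$. If $N/J\ge\ell^2$, apply Theorem \ref{thm:two}. Otherwise \eqref{eq:range} holds and Theorem \ref{thm:band} applies, with $v(z)\le C\sqrt{1+J/N}\le C\ell\sqrt{J/N}$ by \eqref{eq:score}. In both cases $\wh\sigma(z)=O_p(\ell^2w(z))$ uniformly in $z$, and $\wh c=O_p(\sqrt\ell)$.

(b) Let $J^*$ be the first grid value above $(n\ell^2)^{1/(2\kappa+1)}$. The bounds used to verify regularity are uniform over grid values $J\ge J^*$, so the unions of those families over $J$ are regular. Lemma \ref{lem:lin} is deterministic. Hence Lemma \ref{lem:cover} applies with index $(z,J)$, and all studentized errors with $J\ge J^*$ are $O_p(\sqrt\ell)$ simultaneously. With probability tending to one, all the corresponding intervals contain $g(z)$ for every $z$. The selected $J$ is then at most $J^*$, so both $\check g(z)$ and $g(z)$ lie in the interval for $J^*$. Its length is $2\ell\,\wh\sigma_{J^*}(z)=O_p(\ell^3w(z))$.
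\end{proof}

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Ablay, M., Xu, M., and Wang, E. (2026). When does $N$ buy precision? Heterogeneous responses to aggregate shocks in micro panels. arXiv:2611.00677.
\item Almuzara, M. and Sancibri\'an, V. (2026). Micro responses to macro shocks. Federal Reserve Bank of New York Staff Report 1090, revised.
\item Berger, M., Hermann, P., and Holzmann, H. (2023). From dense to sparse design: Optimal rates under the supremum norm for estimating the mean function in functional data analysis. arXiv:2306.04550.
\item Cai, L. and Hu, Q. (2024). From sparse to dense functional time series: Phase transitions of detecting structural breaks and beyond. arXiv:2412.20858.
\item Cai, T. T. and Yuan, M. (2011). Optimal estimation of the mean function based on discretely sampled functional data: Phase transition. \emph{Annals of Statistics}, 39.
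\item Cattaneo, M. D., Farrell, M. H., and Feng, Y. (2020). Large sample properties of partitioning-based series estimators. \emph{Annals of Statistics}, 48.
\item Chen, X. and Christensen, T. (2015). Optimal uniform convergence rates and asymptotic normality for series estimators under weak dependence and weak conditions. \emph{Journal of Econometrics}, 188.
\item Chernozhukov, V., Chetverikov, D., and Kato, K. (2014). Anti-concentration and honest, adaptive confidence bands. \emph{Annals of Statistics}, 42.
\item Chernozhukov, V., Chetverikov, D., and Kato, K. (2015). Comparison and anti-concentration bounds for maxima of Gaussian random vectors. \emph{Probability Theory and Related Fields}, 162.
\item Chernozhukov, V., Chetverikov, D., and Kato, K. (2017). Central limit theorems and bootstrap in high dimensions. \emph{Annals of Probability}, 45.
\item David, J. M., Giacomini, R., Jiao, X., and Wang, W. (2026). Causal state-dependent local projections. arXiv:2605.05404.
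\item de Boor, C. (2001). \emph{A Practical Guide to Splines}, revised edition. Springer.
\item Demko, S., Moss, W. F., and Smith, P. W. (1984). Decay rates for inverses of band matrices. \emph{Mathematics of Computation}, 43.
\item Drton, M. and Xiao, H. (2016). Wald tests of singular hypotheses. \emph{Bernoulli}, 22.
\item Fama, E. F. and MacBeth, J. D. (1973). Risk, return, and equilibrium: Empirical tests. \emph{Journal of Political Economy}, 81.
\item Goldenshluger, A. and Nemirovski, A. (1997). On spatially adaptive estimation of nonparametric regression. \emph{Mathematical Methods of Statistics}, 6.
\item Herbst, E. P. and Johannsen, B. K. (2024). Bias in local projections. \emph{Journal of Econometrics}, 240.
\item Huang, J. Z. (2003). Local asymptotics for polynomial spline regression. \emph{Annals of Statistics}, 31.
\item Zhang, D. and Wu, W. B. (2017). Gaussian approximation for high dimensional time series. \emph{Annals of Statistics}, 45.
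\end{list}}

\end{document}
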